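\documentclass{article}

\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator\glin{GL}
\DeclareMathOperator\slin{SL}
\DeclareMathOperator\elem{E}
\DeclareMathOperator\stlin{St}
\DeclareMathOperator\stmap{st}
\DeclareMathOperator\mat{M}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\End{End}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator*\colim{colim}
\DeclareMathOperator*\hocolim{hocolim}

\newcommand{\up}[2]{{^{#1}\!{#2}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rad}{\mathfrak r}
\newcommand{\net}{\mathfrak s}
\newcommand{\jj}{\mathfrak j}
\newcommand{\aug}{\mathfrak a}

\title{A presentation of noncommutative universal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

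\begin{abstract}
We prove that for \(n \geq 4\) the unstable groups \(\mathrm K_1(n, -)\) and \(\mathrm K_2(n, -)\) of a free associative algebra over a Dedekind domain are the same as those of the domain. In particular, the noncommutative universal lattices \(\elem(n, \Z\langle X \rangle)\), where \(X\) is a finite set, are finitely presented for \(n \geq 4\). The bound on \(n\) is sharp. Over fields the corresponding result is classical.
\end{abstract}

\section{Introduction}

Noncommutative universal lattices are the elementary groups \(\elem(n, \Z\langle X \rangle)\) over free associative rings with finite sets of generators \(X\). Every elementary group over a finitely generated ring is a quotient of one of them. They appear in M.~Kassabov's work on expanders \cite{Kassabov}, and M.~Ershov and A.~Jaikin-Zapirain \cite{EJ} proved that they have property (T) for \(n \geq 3\). By a theorem of S.~Krsti\'c and J.~McCool \cite{KM}, the Steinberg group \(\stlin(n, R)\) is finitely presented if \(n \geq 4\) and \(R\) is a finitely presented ring. So the question whether the lattices themselves are finitely presented is a question about the unstable group
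\[\mathrm K_2(n, R) = \Ker\bigl(\stmap \colon \stlin(n, R) \to \glin(n, R)\bigr).\]

The equality \(\mathrm K_2(n, D\langle X \rangle) = \mathrm K_2(n, D)\) is a noncommutative \(\mathrm K_2\)-analogue of Serre's problem. It is known
\begin{itemize}
\item in the stable case \(n = \infty\) for regular noetherian \(D\), by S.~Gersten \cite{Gersten};
\item for fields \(D\), by J.~Silvester \cite{Silvester}, whence \(\glin(n, \mathbb F_q\langle X \rangle)\) is finitely presented for \(n \geq 4\) \cite{KM};
\item for Dedekind domains \(D\), one variable, and \(n \geq 5\), by M.~Tulenbaev \cite{Tulenbaev}.
\end{itemize}
For the commutative theory see also \cite{AInvariance, RS, Sinchuk}. These methods do not reach the free ring on two generators. It has infinite stable rank, it has no weak algorithm, and it is not a limit of finite algebras over commutative rings. To the best of our knowledge, for \(|X| \geq 2\) there was no \(n \geq 4\) for which \(\mathrm K_2(n, \Z\langle X \rangle)\) had been computed or \(\elem(n, \Z\langle X \rangle)\) was known to be finitely presented. Recently H.~V.~Khanh \cite{Khanh} settled the analogous problem for the Leavitt algebra over \(\mathbb F_2\).

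In this paper we prove for all \(n \geq 4\) that
\begin{itemize}
\item \(\mathrm K_2(n, D\langle X \rangle) = \mathrm K_2(n, D)\) and \(\glin(n, D\langle X \rangle) = \elem(n, D\langle X \rangle)\, \glin(n, D)\) for every Dedekind domain \(D\) and every set \(X\) (theorem \ref{main});
\item the groups \(\elem(n, \Z\langle X \rangle)\) and \(\glin(n, \Z\langle X \rangle)\) are finitely presented for finite \(X\), and the first one is obtained from the Steinberg group by adding one relation (theorem \ref{fin-pres}).
\end{itemize}
For \(n = 3\) finite presentability fails. Our concern is the case \(|X| \geq 2\), although the proofs work for any \(X\).

The main tool is root elimination, in the form used by E.~Voronetsky \cite{RelUnit} to present relative Steinberg groups, see also \cite{ProGroups, LinK2}. One shows that a presentation survives the removal of a pair of opposite roots. Then matrices supported on these roots act by automorphisms, even if they do not belong to the group. Relations between such automorphisms involve at most two roots, and they are checked on a generating set avoiding both. We apply this method to the Steinberg group of an Iwahori order over a discrete valuation ring, and obtain a diagram of groups indexed by the whole Bruhat--Tits building. The same method gives the required local-global principle.

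The second ingredient is topological. We show that the corresponding diagram of matrix groups has an aspherical homotopy colimit, and this allows us to descend Silvester's theorem from the field of fractions to the valuation ring. Here we use a free algebra version of C.~Soul\'e's fundamental domain \cite{Soule}, modifications of free modules along a prime as in the theorems of C.~Seshadri and H.~Bass \cite{Bass}, and a contraction argument familiar from Garside theory, cf. \cite{Bestvina}.

Root elimination is proved in section \ref{sec-elim}. Sections \ref{sec-cosets} and \ref{sec-free} deal with matrix groups and their coset posets. In section \ref{sec-parahoric} we construct the actions of parahoric subgroups. The theorem is proved for discrete valuation rings in section \ref{sec-local} and in general in section \ref{sec-global}.

\section{Root elimination} \label{sec-elim}

Rings are associative and unital, modules are right modules. We write \(\up gh = ghg^{-1}\) and \([g, h] = \up gh\, h^{-1}\). Elementary matrices are denoted by \(t_{ij}(a)\).

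A \textit{net} over a ring is a family \(\net\) of additive subgroups \(\net_{ij}\), \(1 \leq i \neq j \leq n\), such that \(\net_{ij} \net_{jk} \subseteq \net_{ik}\) for distinct \(i, j, k\). Its \textit{Steinberg group} \(\stlin(\net)\) has the generators \(x_{ij}(a)\) for \(a \in \net_{ij}\) and the relations
\begin{align*}
x_{ij}(a)\, x_{ij}(b) &= x_{ij}(a + b); \\
[x_{ij}(a), x_{jk}(b)] &= x_{ik}(ab) \text{ for } i \neq k; \\
[x_{ij}(a), x_{kl}(b)] &= 1 \text{ for } j \neq k,\ i \neq l.
\end{align*}
The pairs \((i, j)\) are called \textit{roots}. As usual, the homomorphism \(\stmap \colon x_{ij}(a) \mapsto t_{ij}(a)\) is injective on the subgroup generated by all \(x_{ij}(a)\) with \(i < j\), for any linear order on the indices. The \textit{row} \(l\) and the \textit{column} \(l\) are the abelian subgroups generated by all \(x_{lj}(a)\) and by all \(x_{il}(a)\) respectively. A root element not involving the index \(l\) normalizes both of them and acts on them as its matrix does.

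If \(R = D \oplus I\) is an augmented algebra over a commutative ring \(D\), then we put
\begin{align*}
\stlin(n; R, I) &= \Ker\bigl(\stlin(n, R) \to \stlin(n, D)\bigr), \\
\glin(n; R, I) &= \Ker\bigl(\glin(n, R) \to \glin(n, D)\bigr).
\end{align*}
The first group is generated by the \(\stlin(n, D)\)-conjugates of \(x_{ij}(a)\) for \(a \in I\).

Let \(\stlin^{12}(\net)\) be the group obtained by deleting from the presentation of \(\stlin(\net)\) the generators \(x_{12}\), \(x_{21}\) and all relations involving them. The remaining relations are the Steinberg relations for block matrices with the block sizes \(2, 1, \ldots, 1\). The following lemma adapts root elimination from \cite{ProGroups, LinK2, RelUnit} to the two nets we need.

\begin{lemma} \label{elim}
Let \(n \geq 4\), \(R\) be a ring, and \(\net\) be one of the following nets.
\begin{enumerate}
\item \(\net_{ij} = R\) for \(i < j\), \((i, j) \neq (1, 2)\), and \(\net_{ij} = \pi R\) otherwise, where \(\pi \in R\) is central.
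\item All \(\net_{ij}\) are equal to \(\jj = \bigoplus_{0 < q \in \Z[1/2]} R t^q\), where \(t\) is a central variable.
\end{enumerate}
Then \(\stlin^{12}(\net) \to \stlin(\net)\) is an isomorphism. In particular, the block diagonal group \(\glin(2, R) \times (R^*)^{n - 2}\) acts on \(\stlin(\net)\), and on the rows and the columns \(l \geq 3\) this action is the conjugation of matrices.
\end{lemma}
\begin{proof}
Let \(\{i, j\} = \{1, 2\}\). A \textit{factorization} \((a, c)_k\) consists of \(k \geq 3\), \(a \in \net_{ik}\), and \(c \in \net_{kj}\). A \textit{move} replaces \((a, bc)_k\) by \((ab, c)_l\) or conversely, where \(k \neq l\), \(a \in \net_{ik}\), \(b \in \net_{kl}\), \(c \in \net_{lj}\). Both nets have the following properties.
\begin{itemize}
\item For every \(k \geq 3\), any two elements of \(\net_{ij}\) have factorizations \((a, c)_k\) and \((a, c')_k\) with a common first factor. Take \(a = 1\) in the first case and a small power of \(t\) in the second one.
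\item Factorizations with the same product are connected by moves. In the first case \((a, c)_k\) is connected with \((a, c)_n\), and the latter with \((1, ac)_3\). In the second case \((a, c)_l\) is connected with \((t^q, t^{-q} ac)_k\) for every \(k \neq l\) and all small \(q\).
\end{itemize}

Put \(y_k(a, c) = [x_{ik}(a), x_{kj}(c)] \in \stlin^{12}(\net)\). This element acts as \(t_{ij}(ac)\) on the row and the column \(l\) for all \(l \geq 3\), \(l \neq k\). For \(a\), \(b\), \(c\) as in a move we have
\begin{align*}
\up{x_{ik}(a)}{x_{kj}(bc)} &= \up{x_{ik}(a)}{[x_{kl}(b), x_{lj}(c)]} \\
&= [x_{il}(ab)\, x_{kl}(b), x_{lj}(c)] = x_{kj}(bc)\, y_l(ab, c).
\end{align*}
Since \(y_l(ab, c)\) commutes with \(x_{kj}(bc)\), we get \(y_k(a, bc) = y_l(ab, c)\). Hence \(x_{ij}(ac) = y_k(a, c)\) is well defined and may be computed using any \(k\). So it acts as \(t_{ij}(ac)\) on all rows and columns \(l \geq 3\). In particular, it commutes with \(x_{kj}(\net_{kj})\), and therefore \(y_k(a, c + c') = y_k(a, c)\, y_k(a, c')\). Thus all deleted relations hold, and we have constructed the inverse homomorphism.
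\end{proof}

By the formula \(x_{12}(ac) = [x_{13}(a), x_{32}(c)]\), the matrices \(t_{12}(p)\) fix the elements \(x_{12}(b)\), and the transposition matrix exchanges \(x_{12}(b)\) with \(x_{21}(b)\).

\begin{lemma} \label{const-action}
Let \(O\) be a commutative local ring, \(R\) be an \(O\)-algebra, and \(n \geq 3\). Then \(\glin(n, O)\) acts on \(\stlin(n, R)\) in such a way that \(t_{ij}(c)\) acts as the conjugation by \(x_{ij}(c)\) and diagonal matrices act on the generators in the natural way.
\end{lemma}
\begin{proof}
The group \(\stlin(n, O) \rtimes (O^*)^n\) acts on \(\stlin(n, R)\) and maps onto \(\glin(n, O)\). By \cite{Stein}, \(\mathrm K_2(n, O)\) is generated by Steinberg symbols. So every element of \(\stlin(n, O)\) with diagonal image is a product of the standard elements \(h_{ij}(u)^{\pm 1}\), \(u \in O^*\). Such an element \(h_{ij}(u)\) acts as its diagonal matrix on the row and the column \(l\) for \(l \neq i, j\), and these generate \(\stlin(n, R)\).
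\end{proof}

\section{Coset posets} \label{sec-cosets}

We identify posets with their nerves and simplicial complexes with their posets of simplices. Recall Quillen's fiber lemma \cite{QuillenPosets}: an order-preserving map \(f\) is a homotopy equivalence if all the posets \(\{x \mid f(x) \leq y\}\) are contractible, or if all the posets \(\{x \mid f(x) \geq y\}\) are contractible.

Let \(Q\) be a poset and \((N_\tau)_{\tau \in Q}\) be a family of subgroups of a group \(\Gamma\) such that \(N_\sigma \leq N_\tau\) for \(\sigma \leq \tau\). The \textit{coset poset} \(\mathcal C(\Gamma, (N_\tau))\) consists of the pairs \((\tau, g N_\tau)\), where \((\sigma, g N_\sigma) \leq (\tau, g N_\tau)\) for \(\sigma \leq \tau\).

\begin{lemma} \label{compare}
Suppose that \(Q\) and \(\mathcal C(\Gamma, (N_\tau))\) are contractible. Then \(\Gamma = \colim N_\tau\). Moreover, let \((H_\tau)\) be a diagram of groups over \(Q\) with compatible homomorphisms \(H_\tau \to N_\tau\) such that
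\begin{itemize}
\item for all \(\sigma \leq \tau\) the map \(H_\sigma \to H_\tau\) is injective and the map \(H_\tau / H_\sigma \to N_\tau / N_\sigma\) is bijective;
\item \(\colim H_\tau \to \Gamma\) is an isomorphism.
\end{itemize}
Then all \(H_\tau \to N_\tau\) are isomorphisms.
\end{lemma}
\begin{proof}
The space \(\hocolim \mathrm B N_\tau\) is the homotopy quotient of the coset poset by \(\Gamma\), so it is a \(K(\Gamma, 1)\). Since \(Q\) is simply connected, the fundamental group of the homotopy colimit of classifying spaces is the colimit of the groups. This proves the first claim.

The homotopy fiber \(F_\tau\) of \(\mathrm B H_\tau \to \mathrm B N_\tau\) is the nerve of the groupoid of the action of \(H_\tau\) on \(N_\tau\) by translations. Its components are the cosets of the image of \(H_\tau\), and its fundamental group is the kernel. By the first assumption all maps \(F_\sigma \to F_\tau\) come from equivalences of groupoids. Puppe's theorem \cite{Puppe} says that in this situation \(F_\tau\) is also the homotopy fiber of
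\[\hocolim \mathrm B H_\tau \to \hocolim \mathrm B N_\tau.\]
This map of connected spaces is an isomorphism on \(\pi_1\), and its target has trivial \(\pi_2\). Hence \(F_\tau\) is connected and simply connected.
\end{proof}

Let \(P\) be a non-empty poset in which any two elements have a meet. Let \(\varphi\) be an automorphism of \(P\) such that \(\varphi(x) < x\) for all \(x\), and for all \(x, y\) there is \(j\) with \(\varphi^j(x) \leq y\). A chain \(x_0 > \ldots > x_r\) is \textit{short} if \(x_r \geq \varphi(x_0)\). We denote by \(\mathcal X(P)\) the simplicial complex whose vertices are the \(\varphi\)-orbits and whose simplices are the images of short chains.

\begin{lemma} \label{short}
The complex \(\mathcal X(P)\) is contractible.
\end{lemma}
\begin{proof}
First consider the complex \(\mathcal S(P)\) of short chains themselves. Fix \(o \in P\) and put \(f_j(x) = x \wedge \varphi^j(o)\). These maps preserve the order, and \(f_j \geq f_{j + 1}\). For a short chain we have
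\[f_{j + 1}(x_r) \geq \varphi(x_0) \wedge \varphi^{j + 1}(o) = \varphi(f_j(x_0)).\]
So the standard homotopy between \(f_j\) and \(f_{j + 1}\) passes only through short chains. On a given finite subcomplex \(f_j\) is the identity for \(j \ll 0\) and is constant for \(j \gg 0\). Hence \(\mathcal S(P)\) is contractible.

The preimage in \(\mathcal S(P)\) of a closed simplex of \(\mathcal X(P)\) is \(\mathcal S(P')\), where \(P'\) is the union of the corresponding orbits. The set \(P'\) is linearly ordered, so \(\mathcal S(P')\) is contractible too. It remains to apply the fiber lemma.
\end{proof}

\section{Linear groups over free algebras} \label{sec-free}

Let \(k\) be a field, \(A = k\langle X \rangle\), and \(\aug\) be the ideal generated by \(X\). All submodules of free \(A\)-modules are free \cite{Cohn}. Consequently, graded submodules of finitely generated graded free modules are graded free.

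For a flag \(F\) of proper non-zero subspaces of \(k^m\), possibly empty, let \(\mathfrak n_F\) be the algebra of endomorphisms that preserve \(F\) and vanish on the successive quotients. Put \(U_F = 1 + \mathfrak n_F \otimes \aug\). Flags are ordered by inclusion.

\begin{prop} \label{field}
The poset \(\mathcal C(\glin(m; A, \aug), (U_F))\) is contractible for all \(m \geq 1\).
\end{prop}
\begin{proof}
Let \(M = A^m\) and \(\Gamma = \glin(m; A, \aug)\). A \textit{degree function} on \(M\) is a map
\[f\Bigl(\sum_i v_i a_i\Bigr) = \max_i (d_i + \deg a_i),\]
where \(v_1, \ldots, v_m\) is a basis, called \textit{adapted} to \(f\), and \(d_i \in \Z\). The associated graded module \(\gr_f M\) is graded free.

The pointwise maximum \(f''\) of degree functions \(f\), \(f'\) is a degree function. Indeed, \(\gr_{f''} M\) embeds into \(\gr_f M \oplus \gr_{f'} M\), so it is graded free. Since \(f''\) is bounded below on non-zero vectors, any lift of a homogeneous basis is a basis of \(M\) adapted to \(f''\). Thus lemma \ref{short} applies to the set of degree functions with the reverse pointwise order and \(\varphi(f) = f + 1\). We obtain a contractible complex \(\mathcal X\) with an action of \(\Gamma\).

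Every short chain \(f_0 \leq \ldots \leq f_r \leq f_0 + 1\) has a common adapted basis. To see this, let \(M_i \leq \gr_{f_0} M\) be the graded submodule of the leading terms of those \(v\) for which \(f_i(v) = f_0(v)\). It determines \(f_i\). The quotient \(\gr_{f_0} M / M_i\) embeds into \(\gr_{f_i} M\) with a shift of degrees, so the chain \(M_0 \geq \ldots \geq M_r \geq 0\) has graded free factors. Now take a homogeneous basis compatible with this chain and lift it to \(M\).

Call a degree function \textit{constant} if it has an adapted basis in \(k^m\). Since \(\glin(m, A) = \Gamma \rtimes \glin(m, k)\), every simplex of \(\mathcal X\) is a \(\Gamma\)-translate of a simplex \(s\) with constant vertices. This \(s\) is unique, because it is recovered from the induced filtrations on \(M / M\aug = k^m\). These filtrations interlace, so their terms form a single flag \(F(s)\). The stabilizer in \(\Gamma\) of a constant vertex, written in a constant adapted basis, consists of the matrices
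\begin{equation} \label{stab}
1 + (a_{ij}), \quad a_{ij} \in \aug, \quad \deg a_{ij} \leq d_j - d_i.
\end{equation}
In particular, the stabilizer of \(s\) lies in \(U_{F(s)}\). So there is an order-preserving map \(gs \mapsto (F(s), g U_{F(s)})\) from \(\mathcal X\) to the coset poset.

By the fiber lemma it suffices to show that each subcomplex \(U_F Q_F\) is contractible, where \(Q_F\) consists of the constant simplices \(s\) with \(F(s) \subseteq F\). Suppose that \(F\) has \(r\) terms. The geometric realization of \(Q_F\) is the convex cone
\[\{(d_0 \leq \ldots \leq d_r)\} / \mathbb R (1, \ldots, 1)\]
triangulated by alcoves, where \(d_i\) are the degrees of the successive quotients. The stabilizers of all its points are given by \eqref{stab} with real \(d_i\). They increase along the rays \(q + t \lambda\), \(t \geq 0\), where \(\lambda = (0, 1, \ldots, r)\). Hence \(uq \mapsto u(q + t\lambda)\) is a well-defined homotopy of \(U_F Q_F\). Each \(u \in U_F\) fixes \(Q_F + t\lambda\) pointwise for large \(t\). So the homotopy moves every finite subcomplex into \(Q_F\).
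\end{proof}

By lemma \ref{compare} we have \(\glin(m; A, \aug) = \colim U_F\). In particular, \(\glin(m, A)\) is generated by \(\glin(m, k)\) and elementary matrices. We also recover the theorem of Silvester.

\begin{lemma} \label{silvester}
The homomorphism \(\stlin(n; A, \aug) \to \glin(n; A, \aug)\) is an isomorphism for \(n \geq 3\).
\end{lemma}
\begin{proof}
For a standard flag \(F\) the group \(U_F\) is unitriangular, so it lifts canonically to \(\stlin(n; A, \aug)\). The stabilizer of \(F\) in \(\glin(n, k)\) is generated by the diagonal and elementary matrices it contains, and the lift is equivariant under them for the action from lemma \ref{const-action}. So we get compatible lifts of all \(U_F\), i.e. a \(\glin(n, k)\)-equivariant section of \(\stmap\). Its image contains \(x_{12}(\aug)\), hence it is surjective.
\end{proof}

From now on and until the end of section \ref{sec-local}, \(O\) is a discrete valuation ring with a uniformizer \(\pi\), the residue field \(k\), and the field of fractions \(K\). We put
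\[R = O\langle X \rangle = O \oplus I, \quad R_K = K\langle X \rangle = K \oplus I_K, \quad \Gamma = \glin(n; R_K, I_K).\]
Note that \(R / \pi R = A\) and that \(\glin(n, R) \to \glin(n, A)\) is surjective.

Let \(\mathcal B\) be the Bruhat--Tits building of \(\glin(n, K)\). It is the contractible complex \(\mathcal X(P)\) for the poset of \(O\)-lattices in \(K^n\) and the multiplication by \(\pi\). For a simplex \(\sigma\) given by a chain \(\Lambda_0 \supset \ldots \supset \Lambda_{r + 1} = \pi \Lambda_0\) let
\begin{align*}
\mathcal O_\sigma &= \{a \in \mat(n, K) \mid a \Lambda_i \subseteq \Lambda_i \text{ for } 0 \leq i \leq r\}, &
\Gamma_\sigma &= \{g \in \Gamma \mid g^{\pm 1} \in 1 + \mathcal O_\sigma \otimes I\}, \\
\rad_\sigma &= \{a \in \mat(n, K) \mid a \Lambda_i \subseteq \Lambda_{i + 1} \text{ for } 0 \leq i \leq r\}, &
N_\sigma &= \{g \in \Gamma \mid g^{\pm 1} \in 1 + \rad_\sigma \otimes I\}.
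\end{align*}
If \(\sigma \subseteq \tau\), then \(N_\sigma \leq N_\tau \leq \Gamma_\tau \leq \Gamma_\sigma\).

\begin{prop} \label{dvr}
The posets \(\mathcal C(\Gamma_\sigma, (N_\tau)_{\tau \supseteq \sigma})\) for \(\sigma \in \mathcal B\) and the poset \(\mathcal C(\Gamma, (N_\tau)_{\tau \in \mathcal B})\) are contractible.
\end{prop}
\begin{proof}
We have \(\mathcal O_\sigma / \rad_\sigma = \prod_i \End(\Lambda_i / \Lambda_{i + 1})\). This gives a homomorphism \(\Gamma_\sigma \to \prod_i \glin(m_i; A, \aug)\) with the kernel \(N_\sigma\), where \(m_i = \dim_k \Lambda_i / \Lambda_{i + 1}\). The simplices \(\tau \supseteq \sigma\) correspond to the families of flags \(F_i\) in \(\Lambda_i / \Lambda_{i + 1}\), and \(N_\tau\) is the preimage of \(\prod_i U_{F_i}\). Moreover, \(N_\tau\) maps onto this group, as one sees by lifting elementary matrices in a basis compatible with \(\tau\). So the homomorphism is surjective and the first poset is a product of the posets from proposition \ref{field}.

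Now let \(P\) be the set of \(R\)-submodules \(g R^n \leq R_K^n\) for \(g \in \glin(n, R_K)\). We use the following observation. Let \(L \in P\) and \(L \geq L_1 \geq \ldots \geq L_r \geq \pi L\) be submodules such that all \(L / L_i\) are free over \(A\). Then the induced chain in \(L / \pi L \cong A^n\) has free factors, so it is compatible with a basis. This basis lifts to a basis of \(L\). Each \(L_i\) is obtained by multiplying some of the basis vectors by \(\pi\), and hence \(L_i \in P\).

If \(L, L' \in P\) and \(L' \leq \pi^j L\), then \(L' / (L' \cap \pi^{j + 1} L)\) embeds into the free \(A\)-module \(\pi^j L / \pi^{j + 1} L\). So \(L' \cap \pi^{j + 1} L \in P\). Starting with \(j \ll 0\) and iterating, we see that \(P\) is closed under intersections. By lemma \ref{short} the complex \(\mathcal L = \mathcal X(P)\), where \(\varphi\) is the multiplication by \(\pi\), is contractible.

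The observation applies to every short chain \(L_0 > \ldots > L_r\) in \(P\), because \(L_0 / L_i\) embeds into \(\pi^{-1} L_i / L_i\). Since \(\glin(n, R_K) = \Gamma \rtimes \glin(n, K)\), every simplex of \(\mathcal L\) is a \(\Gamma\)-translate of a simplex of \(\mathcal B\), embedded by \(\Lambda \mapsto \Lambda \otimes R\). This simplex is unique, since the augmentation gives a \(\Gamma\)-invariant retraction \(\mathcal L \to \mathcal B\). The stabilizer of \(\sigma \in \mathcal B\) is \(\Gamma_\sigma\).

Consider the map \((\tau, g N_\tau) \mapsto g \tau\) from the second coset poset to \(\mathcal L\). The preimage of the set of simplices containing \(\sigma \in \mathcal B\) is \(\mathcal C(\Gamma_\sigma, (N_\tau)_{\tau \supseteq \sigma})\). So the fiber lemma finishes the proof.
\end{proof}

\section{Actions of parahoric subgroups} \label{sec-parahoric}

From now on \(n \geq 4\). For the standard chamber of \(\mathcal B\) the algebra \(\rad\) consists of the matrices over \(O\) that are strictly upper triangular modulo \(\pi\). Let \(\Delta = \{\alpha_1, \ldots, \alpha_n\}\) be the set of simple affine roots. Here \(\alpha_i\) corresponds to the position \((i, i + 1)\) for \(i < n\), and \(\alpha_n\) corresponds to the position \((n, 1)\). The faces \(\tau_J\) of the standard chamber are indexed by the proper subsets \(J \subset \Delta\). We write \(\mathcal O_J\), \(\rad_J\), \(N_J\) for the objects attached to \(\tau_J\) and put \(C_J = \mathcal O_J^*\). We abbreviate \(C_\varnothing\) to \(C\) and \(\{\alpha\}\) to \(\alpha\).

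The set \(J\) divides the indices into \(n - |J|\) \textit{blocks}, where \(\alpha_i \in J\) joins \(i\) with \(i + 1\) modulo \(n\). If \(\alpha_n \notin J\), then \(\mathcal O_J\) consists of the matrices over \(O\) that are block upper triangular modulo \(\pi\). The \textit{rotation} is the monomial matrix \(e_1 \mapsto e_2, \ldots, e_n \mapsto \pi^{-1} e_1\). It normalizes \(\rad\) and permutes \(\Delta\) cyclically.

Let \(s_{\alpha_1}\) be the transposition matrix exchanging \(e_1\) and \(e_2\), and let the other \(s_\alpha\) be its conjugates under the powers of the rotation. They are the Coxeter generators of the affine Weyl group \(W \leq \glin(n, K)\). Let \(T = (O^*)^n\) be the group of diagonal matrices. Then \(C\) and \(T \rtimes \langle s_\alpha \mid \alpha \in J \rangle\) form a BN-pair in \(C_J\).

Consider the Steinberg group \(G = \stlin(\rad \otimes R)\). It is generated by \(x_{ij}(R)\) for \(i < j\) and \(x_{ij}(\pi R)\) for \(i > j\). Both \(T\) and the rotation act on \(G\). The augmentation induces a retraction \(\varepsilon\) of \(G\) onto the subgroup \(G^0\) generated by the root elements with arguments in \(O\). Put
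\[G_J = \{g \in G \mid \stmap(g) \in 1 + \rad_J \otimes R\}, \quad H_J = G_J \cap \Ker(\varepsilon).\]

\begin{lemma} \label{generation}
If \(|J| \leq n - 2\), then \(G_J\) is generated by the root elements \(x_{ij}(a) \in G\) with \(i\), \(j\) in different blocks.
\end{lemma}
\begin{proof}
After a rotation we may assume that \(\alpha_n \notin J\). By the Steinberg relations these elements generate a normal subgroup \(Y \leq G_J\). If \(i\), \(j\) lie in one block and \(l\) lies in another, then \(x_{ij}(\pi R)\) consists of commutators of elements of the column \(l\) and the row \(l\). So \(x_{ij}(\pi R) \leq Y\). Hence \(G / Y\) is generated by the elements \(x_{ij}(a)\) with \(i < j\) in one block and \(a \in A\), which satisfy the Steinberg relations. It follows that \(G / Y\) maps isomorphically onto the group of block diagonal unitriangular matrices over \(A\), and this group is \(G / G_J\).
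\end{proof}

\begin{lemma} \label{iwahori}
The action of \(G^0 \rtimes T\) on \(G\) factors through the surjection \(G^0 \rtimes T \to C\).
\end{lemma}
\begin{proof}
Let \(X_{ij}\) be the root subgroups of \(G^0\), and let \(U^+\), \(U^-\) be generated by \(X_{ij}\) for \(i < j\) and \(i > j\) respectively. For \(i < j\), \(a \in O\), and \(b \in \pi O\) define \(h_{ij}\) by
\[x_{ij}(a)\, x_{ji}(b) = x_{ji}\bigl(b / (1 + ab)\bigr)\, h_{ij}\, x_{ij}\bigl(a / (1 + ab)\bigr).\]
The matrix of \(h_{ij}\) is diagonal. Looking at rows and columns, we see that \(h_{ij}\) acts as this matrix on all root subgroups of \(G\), except possibly for the roots \((i, j)\) and \((j, i)\).

We claim that there are no exceptions if \(j = i + 1\). Using the rotation, assume that \(i = 1\). In \(G^0\) we have
\[x_{12}(a)\, x_{21}(b)\, x_{31}(\pi)\, x_{23}(b / \pi) = x_{12}(a)\, x_{23}(b / \pi)\, x_{31}(\pi).\]
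The left hand side lies in \(X_{21} h_{12} X_{12} X_{31} X_{23} \subseteq U^- h_{12} U^+\). For suitable \(h_{13}\) and \(h_{23}\) the right hand side, which belongs to \(X_{23} X_{13} X_{31} X_{32} U^+\), lies in the successively larger sets
\[X_{23} X_{31} h_{13} X_{32} U^+ \subseteq X_{21} X_{31} X_{23} X_{32} h_{13} U^+\]
and hence in \(U^- h_{23} h_{13} U^+\). The Gauss decomposition of a matrix is unique and \(\stmap\) is injective on \(U^\pm\), so \(h_{12} = h_{23} h_{13}\). The last two factors act as their matrices on \(x_{12}(R)\) and \(x_{21}(\pi R)\), which proves the claim.

Now consider the image of the set \(U^- T U^+\) in \(\Aut(G) \times C\). It is stable under left multiplication by \(U^-\) and \(T\). Write \(U^- = U' X_{i + 1, i}\), where \(U'\) is generated by the other root subgroups of \(U^-\). Since \(X_{i, i + 1}\) normalizes \(U'\), the claim shows that our set is also stable under \(X_{i, i + 1}\). These subgroups generate \(U^+\), so the set is the whole image of \(G^0 \rtimes T\). By the Gauss decomposition it maps bijectively onto \(C\).
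\end{proof}

\begin{lemma} \label{rank-one}
For \(\alpha \in \Delta\) the action of \(C\) on \(G_\alpha\) extends to an action of \(C_\alpha\), commuting with \(\varepsilon\) and compatible with \(\stmap\). The matrix \(s_\alpha\) maps each root element of \(G_\alpha\) to the root element with the conjugate matrix.
\end{lemma}
\begin{proof}
Using the rotation, assume that \(\alpha = \alpha_1\). Then \(\net = \rad_\alpha \otimes R\) is the first net from lemma \ref{elim}. By lemma \ref{generation}, \(\stlin(\net)\) maps onto \(G_\alpha\). Let us check that this map is injective.

The additive group \(R\) acts on \(\stlin(\net)\) via \(t_{12}\) and fixes \(x_{12}(\pi R)\). For \(a \in \pi R\) this action is the conjugation by \(x_{12}(a)\). So the elements \(x_{12}(-a) \rtimes a\) for \(a \in \pi R\) form a central subgroup of \(\stlin(\net) \rtimes R\) intersecting \(\stlin(\net)\) trivially. All defining relations of \(G\) hold in the quotient by this subgroup, with \(R\) in the role of \(x_{12}(R)\). This gives the injectivity.

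Hence \(L = \glin(2, O) \times (O^*)^{n - 2}\) acts on \(G_\alpha\) by lemma \ref{elim}, and \(s_\alpha\) acts as stated. The group \(L \cap C\) is generated by \(T\), \(t_{12}(O)\), and \(t_{21}(\pi O)\). The two actions of these matrices agree on the generators from lemma \ref{generation}, so they coincide.

We have \(C_\alpha = C^+ L\), where \(C^+ = 1 + \rad_\alpha \leq C\) is normal in \(C_\alpha\). It remains to check that for \(g \in L\) and \(c \in C^+\) the element \(gcg^{-1} \in C^+\) acts as the composition of the actions of \(g\), \(c\), \(g^{-1}\). The group \(C^+\) is generated by diagonal matrices and by \(\stmap(G_\alpha \cap G^0)\). If \(c\) is diagonal, then \(c\) and \(gcg^{-1}\) lie in \(L \cap C\). If \(c = \stmap(y)\) for \(y \in G_\alpha \cap G^0\), then the composition is the conjugation by \(\up gy\). This element lies in \(G^0\) and has the matrix \(gcg^{-1}\), so lemma \ref{iwahori} applies.
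\end{proof}

\begin{prop} \label{parahoric}
For every proper subset \(J \subset \Delta\) the group \(C_J\) acts on \(G_J\) and on \(H_J\), compatibly with \(\stmap\). For \(J \subseteq J'\) the inclusion \(G_{J'} \leq G_J\) is \(C_J\)-equivariant.
\end{prop}
\begin{proof}
For \(\alpha \in J\) the group \(C_\alpha\) normalizes \(\rad_J\), so it preserves \(G_J \leq G_\alpha\). By a theorem of Tits \cite[II.1.7]{Serre}, a group with a BN-pair is the amalgam of \(N\) and the minimal parabolic subgroups. In our case this means that \(C_J\) is the quotient of the amalgam of the groups \(C_\alpha\), \(\alpha \in J\), along \(C\) by the braid relations between the \(s_\alpha\).

It suffices to check the braid relation for \(s_\alpha\) and \(s_\beta\) on the group \(G_{\{\alpha, \beta\}} \geq G_J\). Since \(n \geq 4\), this group is generated by root elements by lemma \ref{generation}. Both \(s_\alpha\) and \(s_\beta\) permute these elements in the same way as their matrices, so the relation holds. The action commutes with \(\varepsilon\), hence it preserves \(H_J\).
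\end{proof}

\section{The case of discrete valuation rings} \label{sec-local}

\begin{theorem} \label{local}
Let \(O\) be a discrete valuation ring, \(R = O\langle X \rangle = O \oplus I\), and \(n \geq 4\). Then \(\stmap \colon \stlin(n; R, I) \to \glin(n; R, I)\) is an isomorphism.
\end{theorem}
\begin{proof}
The group \(C_\infty = \{g \in \glin(n, K) \mid \det g \in O^*\}\) acts on \(\mathcal B\). The closed standard chamber is a strict fundamental domain, and the stabilizer of \(\tau_J\) is \(C_J\). For a simplex \(\tau\) in the orbit of \(\tau_J\) let \(H_\tau\) be the set of pairs \((g, h) \in C_\infty \times H_J\) with \(g \tau_J = \tau\), modulo \((gc, h) \sim (g, \up ch)\) for \(c \in C_J\). This is a group isomorphic to \(H_J\). By proposition \ref{parahoric} we get a \(C_\infty\)-equivariant diagram of groups over \(\mathcal B\), with the homomorphisms
\[H_\tau \to N_\tau, \quad (g, h) \mapsto g \stmap(h) g^{-1}.\]
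The group \(H_J\) is the preimage of \(N_J\) in \(H_\varnothing\). Also, \(H_\varnothing\) maps onto \(N_\varnothing / N_J\), which is a group of block diagonal unitriangular matrices over \(\aug\). So the first assumption of lemma \ref{compare} holds.

Let us check the second one. Put \(\widetilde \Gamma = \colim_{\tau \in \mathcal B} H_\tau\). There is a homomorphism
\[\lambda \colon G = H_\varnothing \rtimes G^0 \to \widetilde \Gamma \rtimes C_\infty.\]
It satisfies \(\lambda(\up{s_\alpha}g) = s_\alpha \lambda(g) s_\alpha^{-1}\) for \(g \in G_\alpha\). Indeed, this holds on \(H_\alpha\) by the construction of the colimit, and on \(G_\alpha \cap G^0\) it is an identity between matrices.

For \(a \in R_K\) and \(i \neq j\) call \(w \in W\) \textit{admissible} if \(w^{-1} t_{ij}(a) w\) is the matrix of a root element \(x_{kl}(b) \in G\). In this case put
\[\widetilde x_{ij}(a) = w\, \lambda(x_{kl}(b))\, w^{-1}.\]
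For \(a \neq 0\) the admissible elements correspond to the alcoves of a half-apartment, so any two of them are joined by a gallery of admissible elements. If both \(w\) and \(w s_\alpha\) are admissible, then \(x_{kl}(b) \in G_\alpha\), and they give the same result by lemma \ref{rank-one}. Hence \(\widetilde x_{ij}(a)\) is well defined.

The roots occurring in a Steinberg relation are all positive for some order on the indices. So a sufficiently long translation in \(W\) is admissible for all terms of the relation at once, and the relation holds for \(\widetilde x_{ij}(a)\). We obtain a homomorphism \(\stlin(n, R_K) \to \widetilde \Gamma \rtimes C_\infty\), which restricts to
\[\stlin(n; R_K, I_K) \to \widetilde \Gamma.\]
The image of this map contains the image of \(H_\varnothing\) and is invariant under \(\slin(n, K)\). The latter group is transitive on chambers, so the map is surjective. Its composition with \(\widetilde \Gamma \to \Gamma\) is an isomorphism by lemma \ref{silvester}. Thus \(\widetilde \Gamma \cong \Gamma\).

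By proposition \ref{dvr} and lemma \ref{compare}, \(H_\tau \cong N_\tau\) for all \(\tau\). Let \(v\) be the vertex of the lattice \(O^n\). The first part of proposition \ref{dvr} gives
\[\glin(n; R, I) = \Gamma_v = \colim_{\tau \supseteq v} N_\tau = \colim_{\tau \supseteq v} H_\tau.\]
Let \(\iota \colon G \to \stlin(n, R)\) be the natural map. If \(\alpha_n \notin J\), then \(\iota\) is \(C_J\)-equivariant on \(G_J\) for the action from lemma \ref{const-action}. This is clear for \(C\), and for \(t_{i + 1, i}(1)\) with \(\alpha_i \in J\) it is checked on the generators of \(G_{\alpha_i}\) from lemma \ref{generation}. So the maps \((g, h) \mapsto \up g{\iota(h)}\) for \(g \in \glin(n, O)\) define a section
\[\glin(n; R, I) \to \stlin(n; R, I)\]
of \(\stmap\). Its image is \(\glin(n, O)\)-invariant and contains \(x_{12}(I)\), so the section is surjective.
\end{proof}

\section{Presentation of universal lattices} \label{sec-global}

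We pass to Dedekind domains by Quillen's patching argument \cite{QuillenPatching}. It requires a dilation principle in the spirit of \cite{Tulenbaev}, valid for arbitrary noncommutative rings. The idempotent ideal \(\jj\) below plays the role of the pro-rings from \cite{LinK2}. In this section \(R\) is no longer fixed.

\begin{lemma} \label{dilation}
Let \(R\) be a ring, \(s \in R\) be a central non-zero-divisor, \(R_s = R[1/s]\), and \(n \geq 4\).
\begin{enumerate}
\item If \(h \in \stlin(n, R[t])\), \(h(0) = 1\), and \(h\) is trivial in \(\stlin(n, R_s[t])\), then \(h(s^M) = 1\) for some \(M \geq 0\).
\item If \(h \in \glin(n, R[t])\), \(h(0) = 1\), and \(h \in \elem(n, R_s[t])\), then \(h(s^M) \in \elem(n, R)\) for some \(M \geq 0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\jj = \bigoplus_{0 < q \in \Z[1/2]} R_s t^q\) and let \(\stlin(\jj)\) be the Steinberg group of the net with all entries \(\jj\). By lemma \ref{elim} and symmetry, each \(t_{ij}(p)\) for \(p \in R_s\) defines an automorphism of \(\stlin(\jj)\).

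These automorphisms satisfy the Steinberg relations. Indeed, since \(n \geq 4\), for each relation the indices may be split into two non-empty parts so that every root of the relation has both indices in one part. The roots leading from one part to the other generate two opposite abelian subgroups, on which our automorphisms act as matrices. These subgroups generate \(\stlin(\jj)\), because \(\jj^2 = \jj\).

So \(\stlin(n, R_s)\) acts on \(\stlin(\jj)\). The formula \(x_{ij}(a + p) \mapsto x_{ij}(a) \rtimes x_{ij}(p)\) for \(a \in tR_s[t]\) and \(p \in R_s\) defines a homomorphism
\[\stlin(n, R_s[t]) \to \stlin(\jj) \rtimes \stlin(n, R_s),\]
since every Steinberg relation is an identity in a unitriangular group. Put \(R' = R \oplus \jj\). Restricting to the kernel of \(t \mapsto 0\), we get a homomorphism
\[\theta \colon \Ker\bigl(\stlin(n, R_s[t]) \to \stlin(n, R_s)\bigr) \to \stlin(\jj) \to \stlin(n, R')\]
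that does not change matrices. The map \(\stlin(\jj) \to \stlin(n, R')\) is \(\stlin(n, R)\)-equivariant, as one checks for each \(x_{ij}(p)\) on the generators with the roots other than \((i, j)\) and \((j, i)\). So on the elements coming from \(\Ker(\stlin(n, R[t]) \to \stlin(n, R))\) the map \(\theta\) agrees with the one induced by \(R[t] \subseteq R'\).

It follows that \(h\) is trivial in \(\stlin(n, R')\) in the first case and lies in \(\elem(n, R')\) in the second case. The ring \(R'\) is the directed union of the polynomial rings \(R[\xi]\), where \(\xi = s^{-N} t^{1/2^m}\). So the same holds over one of these rings. The substitution \(\xi = 1\) maps \(t\) to \(s^{2^m N}\).
\end{proof}

\begin{theorem} \label{main}
Let \(D\) be a Dedekind domain, \(X\) be a set, \(R = D\langle X \rangle = D \oplus I\), and \(n \geq 4\). Then \(\stmap \colon \stlin(n; R, I) \to \glin(n; R, I)\) is an isomorphism. In particular,
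\[\mathrm K_2(n, R) = \mathrm K_2(n, D), \quad \glin(n, R) = \elem(n, R)\, \glin(n, D).\]
\end{theorem}
\begin{proof}
By lemma \ref{silvester} we may assume that \(D\) is not a field. For an element \(g\) of one of the two relative groups and a central polynomial \(c\) in new variables, let \(g(c)\) be obtained by the substitution \(x \mapsto cx\) for all \(x \in X\). Then \(g(1) = g\) and \(g(0) = 1\).

Suppose that \(g \in \stlin(n; R, I)\) and \(\stmap(g) = 1\). The set
\[\mathfrak b = \{c \in D \mid g(y + cz) = g(y) \text{ in } \stlin(n, R[y, z])\}\]
is an ideal, as the substitutions \(y \mapsto y + c'z\) and \(z \mapsto dz\) show. Let \(\mathfrak p\) be a maximal ideal of \(D\). By theorem \ref{local} the element \(g\) is trivial over \(D_{\mathfrak p}\langle X \rangle\), hence over \(R_s\) for some \(s \notin \mathfrak p\). Applying lemma \ref{dilation} to the ring \(R[y, z]\) and \(h = g(y + tz)\, g(y)^{-1}\), we get \(s^M \in \mathfrak b\). Therefore \(\mathfrak b = D\). Taking \(c = z = 1\) and \(y = 0\), we obtain \(g = 1\).

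For \(g \in \glin(n; R, I)\) the same argument applies to the ideal of those \(c\) for which \(g(y + cz)\, g(y)^{-1} \in \elem(n, R[y, z])\). It shows that \(g \in \elem(n, R)\). A preimage of \(g\) in \(\stlin(n, R)\), divided by its constant term, is a preimage in \(\stlin(n; R, I)\).
\end{proof}

\begin{theorem} \label{fin-pres}
Let \(X\) be a non-empty finite set and \(R = \Z\langle X \rangle\).
\begin{enumerate}
\item For \(n \geq 4\) the group \(\elem(n, R)\) is presented by the generators \(x_{ij}(a)\), \(a \in R\), the Steinberg relations, and the relation
\[\bigl(x_{12}(1)\, x_{21}(-1)\, x_{12}(1)\bigr)^4 = 1.\]
It has index \(2\) in \(\glin(n, R)\), and both groups are finitely presented.
\item More generally, \(\elem(n, D\langle X \rangle)\) is finitely presented if \(n \geq 4\) and \(D\) is a finitely generated Dedekind domain such that \(\elem(n, D)\) is finitely presented.
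\item The group \(\elem(3, R)\) is not finitely presented.
\end{enumerate}
\end{theorem}
\begin{proof}
In the second claim the ring \(D\langle X \rangle\) is finitely presented, so its Steinberg group is finitely presented by \cite{KM}. By assumption \(\mathrm K_2(n, D)\) is the normal closure of a finite set in \(\stlin(n, D)\). By theorem \ref{main} the normal closure of the same set in \(\stlin(n, D\langle X \rangle)\) is the whole kernel of \(\stmap\). This proves the second claim.

The first claim follows, since \(\mathrm K_2(n, \Z)\) is generated by the displayed word \cite[\S 10]{Milnor} and \(\elem(n, \Z)\) has index \(2\) in \(\glin(n, \Z)\).

The third claim is known. The group \(\elem(3, R)\) retracts onto \(\elem(3, \Z[t])\), which equals \(\slin(3, \Z[t])\) by \cite{Suslin}, and the latter group is not finitely presented \cite{BMW, KM}.
\end{proof}

\end{document}
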